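# On the existence of fully abstract models for head normalisation: control and choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which extensions of the untyped λ-calculus by control, demonic choice and angelic choice have a fully abstract algebraic model for head normalisation. They are exactly the extensions without angelic choice. For Parigot's λμ-calculus, where Böhm's theorem fails, the observational preorder is the order of an inverse limit of finite bistable biorders, and no other inverse limit of this kind is fully abstract. With angelic choice, a fully abstract model that interprets recursion by least fixed points has no compact element other than ⊥, whatever the underlying semantics.

## Introduction

Two results of the 1970s suggest that fully abstract models are always available. Hyland [11] and Wadsworth [20] showed that Scott's $D_\infty$ captures $\mathcal H^*$, the observational theory of head normalisation in the untyped λ-calculus. Milner [15] built a fully abstract algebraic model for a wide class of typed calculi, sequential or not.

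For the pure untyped calculus there are many such models. Breuvart [5] proved that an extensional approximable K-model is fully abstract exactly when it is hyperimmune, and he proposed other languages as a next step. For the two standard extensions, control and choice, the first question is whether there is any model to characterize.

In Parigot's λμ-calculus [16], David and Py [7] found distinct normal forms that no context separates, so Böhm trees no longer describe the observational equivalence. Saurin [18] recovered separation by enlarging the syntax, which changes the equivalence.

For the calculus with demonic and angelic choice, Dezani-Ciancaglini, de'Liguoro and Piperno [10] built an adequate filter model. One might expect angelic choice to make full abstraction easy. Parallel operations have this effect in PCF [17], and in the lazy λ-calculus [1, 3].

We answer the existence question for all eight combinations of control, demonic choice and angelic choice (Theorem 1.6). Without angelic choice, an explicit inverse limit of finite posets is inequationally fully abstract. With angelic choice, no algebraic model is fully abstract, and neither is any reflexive continuous domain. The only substantial assumption on models is that recursion is a least fixed point, which follows from the approximability assumed in [5]. Thus the negative result applies to filter, relational and game models alike, and also to models built from the syntax in Milner's manner.

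As in [5], the deciding factor is how far along its list of arguments a term can reach. A finite test specifies some arguments and leaves all the others undefined. A context cannot supply infinitely many undefined arguments; it can only supply $k$ copies of $\Omega$ and then something else. Without angelic choice, a failure is witnessed by a single branch of the computation, and a suitable $k$ preserves it. With angelic choice, one term can try every position, so it gets past any padding. We turn this ability into equations that force every compact element to be $\bot$.

The positive half combines known tools. The finite posets and their definability theorems are Laird's [12, 13]. The reading of $D_\infty$ as a continuation model is due to Streicher and Reus [19]. Tests, and their elimination by padding, come from Bucciarelli, Carraro, Ehrhard and Manzonetto [6]. The closest earlier result is the universal model of Löw and Streicher [14] for an infinitary continuation calculus. Demonic choice without control was treated by de'Liguoro and Piperno [9], and we claim no priority for that case or for the pure one.

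The negative half starts from an idea of Breuvart [4], who used a sum over all arities to refute the full abstraction of one relational model of the resource calculus. The classical impossibility theorem of Apt and Plotkin [2] needs countable choice and a failure of continuity. Here choice is binary, and the obstruction is compactness. To our knowledge, the cases with control and the impossibility theorem are new.

## 1. Preliminaries and result

### 1.1. Preliminaries

#### 1.1.1. The calculi

Terms are given by
$$M,N::=x\mid\lambda x.M\mid MN\mid\mu\alpha.[\beta]M\mid M\wedge N\mid M\vee N,$$
where $\wedge$ is demonic choice and $\vee$ is angelic choice. A *calculus* $L$ is the λ-calculus together with a subset of $\{\mu,\wedge,\vee\}$. A term is *closed* if it has no free variable of either kind. We use
$$I=\lambda x.x,\qquad \Omega=(\lambda x.xx)(\lambda x.xx),\qquad Y=\lambda f.(\lambda x.f(xx))(\lambda x.f(xx)).$$
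We write $MN^j$ for $M$ applied to $j$ copies of $N$.

Head reduction is presented by a stack machine. Its terms are built with the constructs of $L$, two constants $\top$ and $\bot$, and a *test* $\langle M\rangle$. Its stacks and processes are
$$\pi::=\alpha\mid M\cdot\pi\mid\top^\omega\mid\bot^\omega,\qquad c::=M\star\pi .$$
The body of a μ-abstraction is now a process, and $[\beta]M$ is read as $M\star\beta$. The *head* of $M\star\pi$ is $M$. We identify $\top^\omega$ with $\top\cdot\top^\omega$ and $\bot^\omega$ with $\bot\cdot\bot^\omega$, so every closed stack has the form $N\cdot\pi$. An expression is *plain* if it contains no $\bot$, $\bot^\omega$ or test.

Closed processes reduce deterministically:
$$\begin{aligned}
MN\star\pi&\to M\star N\cdot\pi, &\qquad \lambda x.M\star N\cdot\pi&\to M[N/x]\star\pi,\\
\mu\alpha.c\star\pi&\to c[\pi/\alpha], & \langle M\rangle\star\pi&\to M\star\bot^\omega .
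\end{aligned}$$

**Definition 1.1.** Convergence of closed processes, written $c\Downarrow$, is the least predicate such that:

- $\top\star\pi\Downarrow$;
- $c\Downarrow$ if $c\to c'$ and $c'\Downarrow$;
- $(M\wedge N)\star\pi\Downarrow$ if both $M\star\pi\Downarrow$ and $N\star\pi\Downarrow$;
- $(M\vee N)\star\pi\Downarrow$ if $M\star\pi\Downarrow$ or $N\star\pi\Downarrow$.

For a term $M$ of $L$, let $M^\top$ result from replacing its free term variables by $\top$ and its free stack variables by $\top^\omega$. We say that $M$ *converges* if $M^\top\star\top^\omega\Downarrow$. This is head normalisation: a binder facing $\top^\omega$ is simply entered, and a branch succeeds when its head is a variable that will never be instantiated.

**Definition 1.2.** For closed terms of $L$, we write $M\sqsubseteq N$ if $C[N]$ converges whenever $C[M]$ does, for every context $C$ of $L$. The associated equivalence is $\simeq$.

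#### 1.1.2. Models

A *cpo* is a directed complete poset with a least element $\bot$. We write $x\ll y$ if every directed set with supremum above $y$ has a member above $x$. An element is *compact* if $x\ll x$. A cpo is a *continuous domain* if every $y$ is the directed supremum of the elements $x\ll y$. It is *algebraic* if every element is a directed supremum of compact ones.

**Definition 1.3.** A *model* of $L$ is a cpo $D$ with a continuous application, together with a value $[\![M]\!]\in D$ for each closed term $M$ with parameters from $D$, such that:

1. $[\![d]\!]=d$ and $[\![MN]\!]=[\![M]\!]\,[\![N]\!]$;
2. β-convertible terms have the same value;
3. $[\![\Omega]\!]=\bot$, and $[\![Y]\!]f=\sup_n f^n(\bot)$ for every $f\in D$.

A model is *fully abstract* if $M\simeq N\Leftrightarrow[\![M]\!]=[\![N]\!]$ for all closed terms without parameters. It is *inequationally fully abstract* if $M\sqsubseteq N\Leftrightarrow[\![M]\!]\le[\![N]\!]$ for all such terms. It is *reflexive* if every continuous map $D\to D$ has the form $d\mapsto fd$.

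By (1) and (2), a closed subterm may be replaced by its value. We do not assume extensionality, nor that choice is interpreted by lattice operations.

### 1.2. Inverse limits of type structures

Consider the simple types over a base type $o$, and let $\Sigma=\{0<1\}$. For a calculus $L$ without $\vee$, the *constants of $L$* are $0,1:o$, together with $\min:o\to o\to o$ if $L$ contains $\wedge$.

**Definition 1.4.** A *type structure* for $L$ is a family $\mathcal S=(S_\sigma)$ of finite posets such that:

- $S_o=\Sigma$;
- $S_{\sigma\to\tau}$ is a set of monotone maps $S_\sigma\to S_\tau$, ordered pointwise;
- every simply typed λ-term with the constants of $L$ has a denotation in $\mathcal S$, in every environment.

It is *universal* if every element is the denotation of a closed term.

A *bistable biorder* is a poset with an equivalence relation whose classes are distributive sublattices. The biorder $\Sigma$ has a single class. A monotone map is *bistable* if it restricts to a lattice homomorphism from each class into a class. We use the following results of Laird.

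**Theorem 1.5.**

1. Bistable biorders and bistable maps form a cartesian closed category. Its hierarchy $\mathcal B$ over $\Sigma$ is a universal type structure for the constants $0,1$ [13].
2. The hierarchy over $\Sigma$ in Berry's category of bidomains, with its extensional order, is a universal type structure for the constants $0,1,\min$ [12].

Fix a type structure $\mathcal S$. Let $\theta_0=o$, and let $\theta_{n+1}=\theta_n\to\cdots\to\theta_n\to o$ with $n+1$ arguments. Put $D_n=S_{\theta_n}$. Define $i_n:D_n\to D_{n+1}$ and $j_n:D_{n+1}\to D_n$ by $i_0(a)=\lambda x.a$, $j_0(f)=f(0)$ and
$$\begin{aligned}
i_{n+1}(f)&=\lambda x_1\ldots x_{n+2}.\ f\,(j_nx_1)\cdots(j_nx_{n+1}),\\
j_{n+1}(g)&=\lambda x_1\ldots x_{n+1}.\ g\,(i_nx_1)\cdots(i_nx_{n+1})\,\bot .
\end{aligned}$$
These maps are λ-definable. By induction, $j_ni_n=\mathrm{id}$ and $i_nj_n\le\mathrm{id}$.

Let $D=D(\mathcal S)$ be the inverse limit along the $j_n$. We regard each $D_n$ as a subset of $D$ and write $d_n$ for the $n$-th component of $d$. Then $d=\sup_nd_n$, and $D$ is algebraic with the countable set $\bigcup_nD_n$ of compact elements.

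For $d\in D$ and $s=(s_1,s_2,\ldots)\in D^\omega$, let $s|_n$ be the tuple $((s_1)_n,\ldots,(s_{n+1})_n)$. Define
$$d*s=\sup_n\ d_{n+1}(s|_n)\in\Sigma .$$
The sequence is increasing, and $*$ is continuous. The formulas for $i_n$ and $j_n$ give
$$d_{n+1}*s=d_{n+1}(s|_n)=d*(s|_n,\bot,\bot,\ldots),\qquad d_0*s=d_0=d*(\bot,\bot,\ldots).\tag{1}$$
Hence $d\le e$ if and only if $d*s\le e*s$ for all $s$. It suffices to consider *finite* $s$, those whose entries are compact and almost all $\bot$.

### 1.3. The result

**Theorem 1.6.** For each of the eight calculi $L$, the following are equivalent:

1. $L$ does not contain angelic choice;
2. $L$ has an inequationally fully abstract algebraic model;
3. $L$ has a fully abstract model with a compact element other than $\bot$.

When (1) holds, $D(\mathcal S)$ is inequationally fully abstract for every universal type structure $\mathcal S$ for $L$. When (1) fails, no reflexive continuous domain is a fully abstract model of $L$.

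For control, the choice of type structure is forced.

**Theorem 1.7.** The model $D(\mathcal S)$ is fully abstract for the λμ-calculus if and only if $\mathcal S=\mathcal B$.

## 2. Proof

The implication (1)⇒(2) of Theorem 1.6 follows from Theorems 1.5 and 2.6. The implication (2)⇒(3) holds because $I\not\simeq\Omega$. The implication (3)⇒(1) and the last assertion are Theorem 2.12. Theorem 1.7 is proved in Section 2.2.3.

### 2.1. Interpretation in the inverse limit

In Sections 2.1 and 2.2, the calculus $L$ does not contain $\vee$, and $D=D(\mathcal S)$ for a type structure $\mathcal S$ for $L$.

#### 2.1.1. Tame maps

Not every continuous map is represented in $D$, so we first isolate the maps that we need.

Let $V$ be a countable set. Given a continuous $g:D^V\to\Sigma$, an integer $n$ and finitely many coordinates, let those coordinates range over $D_n$ and set the others to $\bot$. We call the resulting map a *restriction* of $g$. The map $g$ is *tame* if all its restrictions belong to $\mathcal S$.

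**Lemma 2.1.**

(a) The constants and the map $(d,s)\mapsto d*s$ are tame. Tame maps are closed under directed suprema, and under $\min$ if $L$ contains $\wedge$. They are also closed under renaming coordinates, identifying them, and fixing them to $\bot$ or $1$.

(b) If $g:D^V\times D^\omega\to\Sigma$ is tame, there is a unique continuous $\hat g:D^V\to D$ with $\hat g(\rho)*s=g(\rho,s)$.

(c) If moreover $h:D^V\times D\to\Sigma$ is tame, then so is $\rho\mapsto h(\rho,\hat g(\rho))$.

*Proof.* (a) A directed subset of a finite poset contains its supremum, so directed suprema preserve tameness. A tame map is a directed supremum of tame maps depending on finitely many coordinates. We may therefore assume that only finitely many coordinates matter. Each restriction of the new map is then λ-definable from restrictions of the given ones. For $*$, use (1).

(b) Let $\hat g(\rho)_{n+1}$ be the map $\vec s\mapsto g(\rho,(\vec s,\bot,\ldots))$ on $D_n^{\,n+1}$. For finite $\rho$ it is λ-definable from $\rho$ and a restriction of $g$, so it lies in $D_{n+1}$. For general $\rho$ it is a directed supremum of such elements. These components are compatible with the $j_n$ and continuous in $\rho$. The equation follows from the continuity of $g$, and uniqueness follows from (1).

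(c) The map is the supremum over $m$ of $\rho\mapsto h(\rho,\hat g(\rho)_m)$. The restrictions of the latter are λ-definable from restrictions of $g$ and $h$. ∎

Write $d::s$ for the sequence $s$ prefixed by $d$. Application is defined by $(de)*s=d*(e::s)$.

An environment $\rho$ sends term variables to $D$ and stack variables to $D^\omega$, so it is a point of a countable power of $D$. Terms are interpreted by
$$\begin{aligned}
[\![x]\!]_\rho&=\rho(x), & [\![\lambda x.M]\!]_\rho*(d::s)&=[\![M]\!]_{\rho[x:=d]}*s,\\
[\![MN]\!]_\rho&=[\![M]\!]_\rho[\![N]\!]_\rho, & [\![\mu\alpha.c]\!]_\rho*s&=[\![c]\!]_{\rho[\alpha:=s]},\\
[\![\top]\!]_\rho&=1,\quad[\![\bot]\!]_\rho=\bot, & [\![M\wedge N]\!]_\rho*s&=\min([\![M]\!]_\rho*s,\ [\![N]\!]_\rho*s),\\
& & [\![\langle M\rangle]\!]_\rho*s&=[\![M]\!]_\rho*(\bot,\bot,\ldots).
\end{aligned}$$
Stacks are interpreted entrywise, and $[\![M\star\pi]\!]_\rho=[\![M]\!]_\rho*[\![\pi]\!]_\rho$. By Lemma 2.1 and induction, each map $(\rho,s)\mapsto[\![M]\!]_\rho*s$ is tame, so these clauses define elements of $D$. The substitution lemma, for both kinds of variables, follows by induction on expressions.

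**Proposition 2.2.** $D$ is a model of $L$.

*Proof.* The first two axioms follow from the definitions and the substitution lemma.

For the third we use Scott's argument. Let $X=[\![\lambda x.f(xx)]\!]$, so that $Xe=f(ee)$. Then $[\![Y]\!]f=XX$ is a fixed point of $f$, so it lies above $\sup_nf^n(\bot)$. By (1),
$$X_0X\le X\bot=f\bot,\qquad X_{n+1}X\le XX_n=f(X_nX_n)\le f(X_nX).$$
Thus $X_nX\le f^{n+1}(\bot)$, and $XX=\sup_nX_nX$ gives the reverse inequality. Finally $\Omega=_\beta YI$, so $[\![\Omega]\!]=\bot$. ∎

#### 2.1.2. Adequacy

**Proposition 2.3.** A closed process $c$ converges if and only if $[\![c]\!]=1$.

*Proof.* Reduction preserves values, so a convergent process has value $1$.

For the converse, define relations $\lhd_n$ between $D_n$ and closed machine terms:

- $d\lhd_0M$ if $d=0$, or $M\star\pi\Downarrow$ for all closed $\pi$;
- $f\lhd_{n+1}M$ if $M\star N_1\cdots N_{n+1}\cdot\pi\Downarrow$ for all closed $\pi$, whenever $e_k\lhd_nN_k$ for all $k$ and $f(e_1,\ldots,e_{n+1})=1$.

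The element $\bot$ is related to every term, and every closed stack has a first entry. Using these two facts, a simultaneous induction on $n$ gives
$$d\lhd_nM\ \Rightarrow\ i_nd\lhd_{n+1}M,\qquad g\lhd_{n+1}M\ \Rightarrow\ j_ng\lhd_nM.$$
In the inductive step, each implication uses the other one on the arguments.

Put $d\lhd M$ if $d_n\lhd_nM$ for all $n$, and relate sequences to stacks entrywise. On $D_n$, the relation $\lhd$ coincides with $\lhd_n$. By (1), it follows that
$$d\lhd M\iff\text{for all }s\lhd\pi,\ \ d*s=1\text{ implies }M\star\pi\Downarrow.\tag{2}$$

Let $\sigma$ be a closing substitution related variable by variable to $\rho$. We prove by induction on expressions that
$$[\![M]\!]_\rho\lhd M\sigma,\qquad[\![\pi]\!]_\rho\lhd\pi\sigma,\qquad[\![c]\!]_\rho=1\Rightarrow c\sigma\Downarrow .$$
Variables, constants and stacks are immediate, and processes follow from (2). For a compound term, take $s\lhd\pi$, apply the corresponding rule of the machine, and use (2) with the induction hypothesis:

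- for $\lambda x.M$, extend $\rho$ and $\sigma$ by the first entries of $s$ and $\pi$;
- for $MN$, use $[\![N]\!]_\rho::s\lhd N\sigma\cdot\pi$;
- for $\mu\alpha.c$, extend $\rho$ and $\sigma$ by $s$ and $\pi$;
- for $\langle M\rangle$, use $(\bot,\bot,\ldots)\lhd\bot^\omega$;
- for $M\wedge N$, use both components.

The case of a closed process is the required implication. ∎

The interpretation is monotone in environments. Proposition 2.3 therefore gives
$$[\![M]\!]\le[\![N]\!]\ \Rightarrow\ M\sqsubseteq N.\tag{3}$$

### 2.2. Without angelic choice, universality implies full abstraction

#### 2.2.1. Definability with tests

**Lemma 2.4.** If $\mathcal S$ is universal, every compact element of $D$ is the value of a closed machine term without $\mu$.

*Proof.* An element of $D_n$ is denoted by a closed long normal form of type $\theta_n$. Long normal forms of the types $\theta_m$ are generated by
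$$t::=\lambda x_1\ldots x_m.b,\qquad b::=0\mid1\mid\min b\,b'\mid x\,t_1\cdots t_k,$$
where, in the last case, $x$ has type $\theta_k$ and the $t_i$ have type $\theta_{k-1}$.

Define $t^\circ$ by replacing $0,1,\min$ by $\bot,\top,\wedge$, and putting
$$(x\,t_1\cdots t_k)^\circ=\langle x\,t_1^\circ\cdots t_k^\circ\rangle.$$
We claim that $[\![t^\circ]\!]_\rho$ is the denotation of $t$ in $\mathcal S$, in the environment sending each $x:\theta_k$ to $\rho(x)_k$. This follows by induction. For an application, (1) gives
$$\rho(x)*([\![t_1^\circ]\!]_\rho,\ldots,[\![t_k^\circ]\!]_\rho,\bot,\ldots)=\rho(x)_k([\![t_1^\circ]\!]_\rho,\ldots,[\![t_k^\circ]\!]_\rho).$$
For an abstraction, use the first equality of (1). The other cases are immediate. ∎

#### 2.2.2. Elimination of tests

For $k\ge0$, we define a relation $\preceq_k$ from machine expressions to plain ones. It is the least relation that relates variables, $\top$ and $\top^\omega$ to themselves, is compatible with all plain constructors, and satisfies:

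- $\bot\preceq_k\Omega$, and $\bot\preceq_0N$ for every plain $N$;
- $\bot^\omega\preceq_k\Omega\cdots\Omega\cdot\pi$, with $k$ copies of $\Omega$, for every plain $\pi$;
- $\langle M\rangle\preceq_kM'\Omega^j$ whenever $M\preceq_kM'$ and $j>k$.

These relations are closed under substitution of related expressions, and $\preceq_{k+1}$ is contained in $\preceq_k$.

**Lemma 2.5.** Let $c$ and $c'$ be closed processes.

(a) If $c\Downarrow$ and $c\preceq_0c'$, then $c'\Downarrow$.

(b) If $c$ does not converge, there is $k$ such that no closed $c'$ with $c\preceq_kc'$ converges.

*Proof.* Suppose that $c\preceq_kc'$, and put $k'=\max(k-1,0)$.

If $c\to c_1$, then $c'$ reduces in one or more steps to some $c_1'$ with $c_1\preceq_{k'}c_1'$. Indeed, application and $\mu$ are simulated exactly. An abstraction pops one entry, and the popped entries and remaining stacks are related by $\preceq_{k'}$. A test is simulated by $j\ge1$ pushes of $\Omega$.

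If the head of $c$ is $\top$, so is the head of $c'$. If it is a demonic choice, so is the head of $c'$, and the components are related.

Part (a) follows by induction on the derivation of $c\Downarrow$, in which the head $\bot$ never occurs.

For (b), construct a path $c=c_0,c_1,\ldots$ of non-convergent processes. At each stage, take a reduction step or select a non-convergent component of a demonic choice. The path is either infinite or ends at some $c_t$ with head $\bot$. Take $k=0$ in the first case and $k=t+1$ in the second.

Suppose that $c\preceq_kc'$ and $c'\Downarrow$. Reducts of a convergent process converge, and so do both components of a convergent demonic choice. The simulation therefore gives convergent processes $c_i'$, with derivations of strictly decreasing height, such that $c_i\preceq_{\max(k-i,0)}c_i'$. This is impossible if the path is infinite. Otherwise $c_t\preceq_1c_t'$, so the head of $c_t'$ is $\Omega$, again a contradiction. ∎

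Part (b) is where the absence of angelic choice is essential: the failure of an angelic choice need not be witnessed by one path.

**Theorem 2.6.** If $\mathcal S$ is universal, then $D(\mathcal S)$ is inequationally fully abstract for $L$. Moreover, if $M\not\sqsubseteq N$, this is witnessed by an applicative context without $\mu$.

*Proof.* One direction is (3). Suppose that $[\![M]\!]\not\le[\![N]\!]$. There is a finite $s$ with $[\![M]\!]*s=1$ and $[\![N]\!]*s=0$. By Lemma 2.4, $s$ is the value of a stack $\pi=P_1\cdots P_r\cdot\bot^\omega$ without $\mu$. By Proposition 2.3, $M\star\pi$ converges and $N\star\pi$ does not.

Choose $k$ for $N\star\pi$ by Lemma 2.5(b). Obtain $P_i'$ from $P_i$ by replacing $\bot$ by $\Omega$ and, recursively, $\langle Q\rangle$ by $Q'\Omega^{k+1}$. Let
$$\pi'=P_1'\cdots P_r'\cdot\underbrace{\Omega\cdots\Omega}_{k}\cdot\top^\omega .$$
Then $\pi\preceq_k\pi'$. By Lemma 2.5, $M\star\pi'$ converges and $N\star\pi'$ does not. The required context is $[\ ]\,P_1'\cdots P_r'\,\Omega^k$, with a free variable in place of $\top$. ∎

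#### 2.2.3. Uniqueness for the λμ-calculus

**Example 2.7.** The following is a variant of the example of David and Py. Write $\widehat M$ for $\mu\delta.[\alpha]M$, with $\delta$ fresh, and let
$$E_1=\lambda fxyz.\mu\alpha.[\alpha]\,f\,(\mu\delta.[\alpha]f\,\widehat x\,\widehat y)\,\widehat z,\qquad E_2=\lambda fxyz.\mu\alpha.[\alpha]\,f\,\widehat x\,\widehat z .$$
The value of $\widehat M$ lies in $D_0=\Sigma$. For $f\in D$ and $s\in D^\omega$, the map $\varphi(a,b)=f*(a::b::s)$ on $\Sigma^2$ belongs to $S_{o\to o\to o}$, being a directed supremum of elements of that poset. Every element of $S_{o\to o\to o}$ arises in this way, from some $f\in D_2$.

Hence $[\![E_1]\!]=[\![E_2]\!]$ exactly when every $\varphi\in S_{o\to o\to o}$ satisfies
$$\varphi(\varphi(a,b),c)=\varphi(a,c).$$
Constants and projections satisfy this law, while $\min$ and $\max$ do not. The structure $\mathcal B$ has only constants and projections at this type, so $E_1\simeq E_2$ in the λμ-calculus. Scott's model, obtained by taking all monotone maps, distinguishes the two terms.

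*Proof of Theorem 1.7.* The model $D(\mathcal B)$ is fully abstract by Theorem 2.6. Conversely, suppose that $D(\mathcal S)$ is fully abstract. By Example 2.7, $S_{o\to o\to o}$ contains neither $\min$ nor $\max$.

We show that $S_\sigma=B_\sigma$ by induction on $\sigma=\sigma_1\to\cdots\to\sigma_r\to o$. Both sets consist of monotone maps on $A=B_{\sigma_1}\times\cdots\times B_{\sigma_r}$. Closed long normal forms of type $\sigma$ or $o\to o\to\sigma_i$ have the same denotations in both structures, since their variables have types at which the structures already agree. In particular $B_\sigma\subseteq S_\sigma$, by the universality of $\mathcal B$.

Suppose that $f\in S_\sigma$ is not bistable. Then there are equivalent $a,b\in A$ such that either

- $f(a)=f(b)=1$ and $f(a\sqcap b)=0$, or
- $f(a)=f(b)=0$ and $f(a\sqcup b)=1$.

The map $\Sigma^2\to A$ sending $(0,0),(1,0),(0,1),(1,1)$ to $a\sqcap b,\ a,\ b,\ a\sqcup b$ is bistable, hence λ-definable. Its composite with $f$ belongs to $S_{o\to o\to o}$ and is $\max$ or $\min$, a contradiction. ∎

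### 2.3. Angelic choice excludes compact elements

From now on $L$ contains $\vee$, and all machine expressions are plain.

#### 2.3.1. The counterexample

We begin with a context lemma, proved by Milner's method [15].

**Lemma 2.8.** Let $M,N$ be closed, and suppose that $M\star\pi\Downarrow$ implies $N\star\pi\Downarrow$ for every closed $\pi$. Then $c[M/x]\Downarrow$ implies $c[N/x]\Downarrow$ for every process $c$ with at most $x$ free. In particular, if $M,N$ are terms of $L$, then $M\sqsubseteq N$.

*Proof.* We use induction on the height of the derivation of $c[M/x]\Downarrow$.

Suppose first that the head of $c$ is not $x$. The premises of the last rule have the form $c_i[M/x]$, and the same rule derives $c[N/x]\Downarrow$ from the $c_i[N/x]\Downarrow$. The induction hypothesis concludes.

If $c=x\star\pi$, apply the first case to $M\star\pi$. This gives $M\star\pi[N/x]\Downarrow$, and hence $N\star\pi[N/x]\Downarrow$. ∎

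For a closed term $B$, define
$$T_B=Y(\lambda u.\,B\vee\lambda x.u),\qquad T=T_I,\qquad\tau=Y(\lambda tx.\,xT\vee t(xT)).$$
The term $T_B$ may discard any number of arguments before running $B$. Every closed stack ends in $\top^\omega$. Hence, if $B$ converges, then $T_B$ converges on every closed stack.

Unfolding $Y$ also shows that
$$\tau P\star\pi\Downarrow\iff PT^j\star\pi\Downarrow\text{ for some }j\ge1.\tag{4}$$

**Lemma 2.9.** Let $P$ be closed. If $P$ converges on some closed stack, then $\tau P$ converges on every closed stack. Otherwise, $\tau P$ converges on none.

*Proof.* The second assertion follows from (4). For the first, we prove the following claim by induction on $h$.

*Claim.* Let $c$ be a process, and let $\sigma,\sigma'$ be closing substitutions. Suppose that $c\sigma\Downarrow$ has a derivation of height at most $h$. Suppose that $\sigma'$ sends every term variable to $T$, and every stack variable to a stack beginning with $h$ copies of $T$. Then $c\sigma'\Downarrow$.

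If the head of $c$ is a variable or $\top$, then the head of $c\sigma'$ is $T$ or $\top$, and we are done.

If $c=\lambda x.M\star\alpha$, first replace $\alpha$ throughout by $z\cdot\alpha'$, with $z,\alpha'$ fresh. Extend each substitution by the first entry and the tail of its value at $\alpha$. This leaves $c\sigma$ and $c\sigma'$ unchanged, and stack variables still receive at least $h-1$ copies of $T$.

In this case, and in every remaining one, the premises of the last rule have the form $c_i\sigma$, and the same rule derives $c\sigma'\Downarrow$ from the $c_i\sigma'\Downarrow$. The induction hypothesis proves the claim.

Apply the claim to $P\star\alpha$. It gives $PT^j\star\pi\Downarrow$ for all sufficiently large $j$ and all closed $\pi$. Conclude by (4). ∎

**Lemma 2.10.** The following equivalences hold after abstracting their free variables.

1. The operation $\vee$ is associative, commutative and idempotent, with unit $\Omega$. Moreover, $(x\vee y)z\simeq xz\vee yz$ and $\Omega x\simeq\Omega$.
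2. $x\vee T\simeq T$, and $T_B\simeq T$ for every closed convergent $B$.
3. $x\vee\tau x\simeq\tau x$.
4. $f(\tau x)\vee f\Omega\vee\tau x\simeq f\Omega\vee\tau x$.

*Proof.* By Lemma 2.8, it suffices to compare closed instances on closed stacks. Item 1 is immediate from the machine rules. Item 2 holds because $T$ and $T_B$ converge on every stack. Item 3 follows from Lemma 2.9.

For item 4, substitute $F$ and $P$ for $f$ and $x$. If $\tau P$ converges on every stack, so do both sides. Otherwise it converges on none, by Lemma 2.9. Lemma 2.8 then allows us to replace $F(\tau P)$ by $F\Omega$. ∎

#### 2.3.2. Denotational collapse

Let $D$ be a fully abstract model of $L$. The equations of Lemma 2.10 hold with arbitrary elements of $D$ substituted for their variables. We write closed terms for their values, and $d+e$ for $[\![d\vee e]\!]$.

The operation $+$ is continuous, commutative and idempotent, with unit $\bot$. Hence it is the binary join: $d=d+\bot\le d+e$, and $d,e\le z$ implies $d+e\le z+z=z$. By Lemma 2.10, $T$ is the greatest element, $\bot d=\bot$, and $x\le\tau x$ for every $x$.

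Let $B$ be closed and convergent. The least fixed point axiom and Lemma 2.10(2) give
$$T=\sup_nt_n^B,\qquad\text{where }t_0^B=\bot,\quad t_{n+1}^B=B+[\![\lambda x.t_n^B]\!].\tag{5}$$
Since $t_{n+1}^Bd=Bd+t_n^B$, we have
$$Bd=\bot\ \Rightarrow\ t_n^B\,d^{\,n}=\bot\quad\text{for all }n.\tag{6}$$
The least fixed point axiom also gives
$$\tau x=\sup_n\ (xT+xT^2+\cdots+xT^n).\tag{7}$$

**Proposition 2.11.** If $x\ll\tau x$, then $x=\bot$.

*Proof.* Put $u_n=t_n^I$. By (5), (7) and continuity, $\tau x$ is the supremum of the increasing sequence $xu_n+\cdots+xu_n^{\,n}$. Hence, for some $n\ge1$ and $u=u_n$,
$$x\le xu+xu^2+\cdots+xu^n.\tag{8}$$

We now choose a second approximation of $T$, adapted to $u$. Since $I\bot=\bot$, implication (6) gives $u\bot^n=\bot$. Thus the closed convergent term $B=\lambda y.y\Omega^n$ satisfies $Bu=\bot$.

We have $x\ll\tau x\le T=\sup_mt_m^B$, so $x\le t_m^B$ for some $m$. By (6),
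$$xu^k=\bot\qquad\text{for all }k\ge m.$$
Applying both sides of (8) to $k$ copies of $u$ gives
$$xu^k\le xu^{k+1}+\cdots+xu^{k+n}.$$
By downward induction, $xu^k=\bot$ for all $k\ge0$. In particular $x=\bot$. ∎

**Theorem 2.12.** Let $D$ be a fully abstract model of a calculus with angelic choice. Then $\bot$ is its only compact element. If $D$ is reflexive, then $x\ll y$ implies $x=\bot$. In particular, $D$ is neither algebraic nor a reflexive continuous domain.

*Proof.* If $x$ is compact, then $x\ll x\le\tau x$, so Proposition 2.11 gives $x=\bot$.

Suppose that $D$ is reflexive. Choose $f$ representing the continuous map that sends $\bot$ to $\bot$ and every other element to $T$. For $x\ne\bot$ we have $\tau x\ne\bot$. Lemma 2.10(4) then reads $T+\tau x=\tau x$, so $\tau x=T$. If also $x\ll y$, then $x\ll T=\tau x$, contradicting Proposition 2.11.

The last assertion follows because $D$ has at least two elements. ∎

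**Remark 2.13.** If $L$ contains $\vee$ but not $\wedge$, no reflexive model at all is fully abstract.

In this case a convergence derivation is a single path. Let $c$ have at most $x,y$ free, and follow a derivation of $c[T/x,T/y]\Downarrow$ until $x$ or $y$ first reaches the head, if either does. The other variable can then be replaced by $\Omega$ without losing convergence. With Lemma 2.8, this gives
$$\lambda f.fTT\simeq\lambda f.\,fT\Omega\vee f\Omega T.$$
A reflexive model contains an $f$ such that $fxy=T$ when $x$ and $y$ both differ from $\bot$, and $fxy=\bot$ otherwise. The equation would then give $T=\bot$.

## Conclusion

The answer for the eight calculi is as follows.

| Choice | Fully abstract algebraic model, with or without control |
|---|---|
| none | the inverse limit of bistable biorders |
| demonic only | the inverse limit of Berry's bidomains |
| angelic, with or without demonic | none |

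The pure calculus has many fully abstract inverse limits, classified among approximable K-models by hyperimmunity [5]. Control leaves exactly one among the models $D(\mathcal S)$. Angelic choice leaves no algebraic model, so no condition on approximable K-models can restore full abstraction.

We have not settled the following points. First, our description of the λμ-preorder is not a decision procedure. Each $D_n$ is finite, but we have no bound on the level needed to separate two given normal forms. Second, with both choices present, we do not know whether a reflexive cpo that is not a continuous domain can be fully abstract. By Theorem 2.12, its way-below relation would have to be trivial. Finally, the impossibility theorem uses the least fixed point axiom and says nothing about interpretations that violate it.
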